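# The Price of Individual Protection in Shrinkage for Random Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much aggregate accuracy shrinkage can deliver in a panel when every individual is protected. No individual's mean squared error may exceed that of the time-series mean by more than a fraction $\varepsilon$, whatever the individual's effect, variance and error distribution. With uncorrelated errors, the frontier has a closed form for every panel length $T$, and the gain never exceeds $\varepsilon$. With independent errors, the same solution is exact for $T=2$, and the best gain in a conjugate benchmark is of order $\min\{\sqrt\varepsilon,\varepsilon\sqrt T\}$. As $T$ grows, the frontier reaches the Hodges–Lehmann frontier of the normal model with known variances. This rests on a transfer theorem: with a suitable scale estimate, normal risk bounds hold uniformly over all error distributions with finite variance. We construct procedures that give the guarantee in every finite sample and approach these frontiers in large cross-sections.

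## 1 Introduction

*"In many cases, proceeding as if the data are normally distributed may be quite reasonable, but can this appeal to approximate normality be put on firmer analytical grounds?"* (Hirano, as quoted by Chen, Deb and Ignatiadis, 2026)

Shrinkage is used to rate teachers, hospitals and firms, and to forecast incomes. James–Stein (JS) and Empirical Bayes (EB) methods reduce the average error in these problems, but can greatly increase the error for a unit that is unlike the others. Giacomini, Lee and Sarpietro (2023), henceforth GLS, argue for targeting individual accuracy, in short panels with unknown heterogeneous variances and without distributional assumptions. They propose shrinkage with individual weights (IW). Their regret comparison involves two benchmarks in a split-sample setting, their feasible weights are calibrated heuristically, and they leave the combination of IW with JS open.

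This paper addresses the question behind that program. Suppose every unit is promised a mean squared error (MSE) at most $1+\varepsilon$ times that of its own time-series mean, under every error distribution. How large an aggregate gain remains possible, and which procedure delivers it? We call the largest gain the *frontier*.

For uncorrelated errors we obtain the exact answer for every $T$ and $\varepsilon$. A symmetric rule keeps the promise if and only if it stays within $\sqrt{1+\varepsilon}-1$ sample standard errors of the time-series mean. The optimal rule clips the posterior mean to this band. In the normal benchmark, it is an IW rule whose weight is the larger of the JS weight and a function of the unit's $t$-statistic.

For independent errors, the answer depends on the length of the panel. The same band is necessary when $T=2$, and for every fixed $T$ the gain is at most linear in $\varepsilon$. This contrasts with the normal model with known variances, where a small allowance $\varepsilon$ buys a gain of order $\sqrt\varepsilon$. In a beta-binomial benchmark we show that the frontier is of order $\min\{\sqrt\varepsilon,\varepsilon\sqrt T\}$. The same holds up to a logarithm in the normal benchmark.

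The central result is that, under independence, the cost of dropping normality and known variances vanishes as $T$ grows. The central limit theorem does not give this, because neither the normal approximation nor variance estimation is uniform over distributions with finite variance (see Bahadur and Savage, 1956, for the underlying difficulty). We show instead that normal noise is least favorable, and that a robust scale estimate detects a normal component in the time-series mean.

The problem of minimizing average risk under a bound on maximum risk is due to Hodges and Lehmann (1952). Efron and Morris (1971, 1972) introduced limited translation rules as an approximate solution, and Fay and Herriot (1979) applied them with a limit of one standard error. Bickel (1983) and Armstrong, Kline and Sun (2025) study related trade-offs. The closest recent work is Koenker and Gu (2026), who compute the Hodges–Lehmann rule for an estimated nonparametric prior and prove its consistency. The individual risk bounds in this literature are derived for normal observations with known variance. Chen, Deb and Ignatiadis (2026) justify nonparametric EB for sub-Gaussian micro-data, and Ignatiadis, Saha, Sun and Muralidharan (2023) allow arbitrary errors; both study aggregate risk. To our knowledge, the distribution-free frontier has not been determined before.

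Section 2 sets out the framework. Sections 3 and 4 derive the frontier for uncorrelated and independent errors. Section 5 constructs feasible procedures, and Section 6 concludes. The Appendix contains the proofs.

## 2 Framework and Limitations of Existing Guarantees

Consider independent units with

$$Y_{i,t}=A_i+U_{i,t},\qquad i=1,\dots,N,\quad t=1,\dots,T,\quad T\ge2, \tag{1}$$

where $\mathbb E U_{i,t}=0$ and $\operatorname{Var}U_{i,t}=\sigma_i^2<\infty$. We condition on $A_i$, so our guarantees hold for any distribution of the random effect. If the next error has mean zero given the past, the mean squared forecast error is $\sigma_i^2$ plus the MSE for $A_i$. The results therefore also cover forecasting.

Drop the subscript $i$ and let $P$ be the law of $Y=(Y_1,\dots,Y_T)$. We consider two classes of laws, each with $A$ and $\sigma\ge0$ unrestricted:

- $\mathcal U_T$: the errors are uncorrelated.
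- $\mathcal I_T$: the errors are independent, but need not be identically distributed. This is the assumption in GLS.

A *rule* is a Borel function $d$ of one unit's history. Write $g=d-\bar y$ for its adjustment to the time-series mean. Its excess risk is

$$\Delta(d,P)=T\,\mathbb E(d-A)^2-\sigma^2=T\left\{2\,\mathbb E[(\bar Y-A)g]+\mathbb E g^2\right\}. \tag{2}$$

A *procedure* $(\delta_1,\dots,\delta_N)$ may use the entire panel and auxiliary randomization.

**Definition 2.1.** A rule is *$\varepsilon$-safe* on a class if $\Delta(d,P)\le\varepsilon\sigma^2$ for every $P$ in the class. A procedure is $\varepsilon$-safe if $T\,\mathbb E(\delta_i-A_i)^2\le(1+\varepsilon)\sigma_i^2$ for every $i$ and all $P_1,\dots,P_N$ in the class.

Throughout, $\varepsilon>0$ and $c=\sqrt{1+\varepsilon}-1$, so that $c\le\varepsilon/2$. Taking $\sigma=0$ shows that a safe rule returns $z$ at the history $(z,\dots,z)$. Hence linear shrinkage with a fixed weight is not safe for any $\varepsilon$. Nor is its limited translation version based on a common standard deviation.

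Aggregate accuracy is measured in a *population* $\Pi$. This is a distribution over laws $P$ with i.i.d. coordinates, with $0<\bar\sigma^2:=\int\sigma^2d\Pi<\infty$. Effects, variances and error distributions may be arbitrarily related under $\Pi$. The *gain* of a rule is $-\int\Delta(d,P)\,d\Pi/\bar\sigma^2$, its proportional reduction in aggregate MSE. The gain of a procedure is the same reduction, averaged over units drawn independently from $\Pi$. The frontier is

$$\Gamma_T^{\mathcal C}(\varepsilon,\Pi)=\sup\{\text{gain of }d:\ d\text{ is }\varepsilon\text{-safe on }\mathcal C_T\},\qquad \mathcal C\in\{\mathcal U,\mathcal I\}. \tag{3}$$

Since $\Delta$ is convex in $d$, mixtures of safe rules are safe. Averaging a rule over permutations of the periods preserves safety and does not reduce its gain. We may thus restrict (3) to symmetric rules. The next lemma shows that using the cross-section cannot move the frontier.

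**Lemma 2.1.** *For every $N$, the gain of a procedure that is $\varepsilon$-safe on $\mathcal C_T$ is at most $\Gamma^{\mathcal C}_T(\varepsilon,\Pi)$.*

We use two benchmark populations:

- $\Pi^{\rm nor}$: standard normal errors and $A\sim\mathcal N(0,1/T)$.
- $\Pi^{\rm bin}$: Bernoulli$(A)$ outcomes and $A\sim\mathrm{Beta}(T/2,T/2)$.

In both, the time-series mean and the population mean $\mu$ are equally accurate, which is the central case in GLS. The posterior mean is $(\bar Y+\mu)/2$, and its gain is $1/2$.

## 3 The Frontier with Uncorrelated Errors

Let $\mathrm{se}(y)^2=\sum_t(y_t-\bar y)^2/\{T(T-1)\}$, and let $\operatorname{clip}(x;\ell)$ be the point of $[-\ell,\ell]$ closest to $x$. Let $m(Y)=\bar Y+\mathbb E[A-\bar Y\mid Y]$ be the posterior mean under $\Pi$.

**Theorem 3.1.** *Let $T\ge2$.*

*(i) A symmetric rule is $\varepsilon$-safe on $\mathcal U_T$ if and only if*

$$|d(y)-\bar y|\le c\,\mathrm{se}(y)\quad\text{for all }y. \tag{4}$$

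*(ii) The frontier is attained by $\bar y+\operatorname{clip}(m(y)-\bar y;\,c\,\mathrm{se}(y))$, and*

$$\Gamma^{\mathcal U}_T(\varepsilon,\Pi)=\frac{T}{\bar\sigma^2}\,\mathbb E\left[(m-\bar Y)^2-\left(|m-\bar Y|-c\,\mathrm{se}\right)_+^2\right]\le\varepsilon . \tag{5}$$

*(iii) For any procedure $(\hat m_i)$, the procedure $\bar Y_i+\operatorname{clip}(\hat m_i-\bar Y_i;\,c\,\mathrm{se}(Y_i))$ is $\varepsilon$-safe on $\mathcal U_T$. Its gain falls short of the frontier by at most*

$$\frac{T}{N\bar\sigma^2}\sum_i\mathbb E\{\hat m_i-m(Y_i)\}^2 .$$

The last expression is the usual EB regret of $\hat m_i$. Any regret bound for an EB method thus carries over to its clipped version.

**Remark 1 (Combining IW and JS).** Suppose $m=\mu+w(\bar Y-\mu)$ with $0\le w\le1$. The optimal rule is then $\mu+W(\bar Y-\mu)$, with individual weight

$$W=\max\left\{w,\ 1-\frac{c\,\mathrm{se}}{|\bar Y-\mu|}\right\}.$$

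**Remark 2 (A guarantee for the GLS weights).** The rule IW-MR recommended by GLS has

$$|g|=\frac{|\bar Y-\mu|}{\{1+\max_t(Y_t-\mu)^2/v\}^{1/2}}\le\sqrt v,\qquad v=\frac{\sum_{t<T}(Y_t-Y_{t+1})^2}{2T(T-1)} .$$

Since $\mathbb Ev=\sigma^2/T$, Minkowski's inequality shows that its MSE is at most four times that of $\bar Y$. For $T=2$ and fixed $\mu$, we have $\sup_y|g|/\mathrm{se}=1$. By Theorem 4.1(iii) below, the factor four is then sharp even for independent errors.

## 4 The Frontier with Independent Errors

### 4.1 Short Panels

Let $R(y)=\max_ty_t-\min_ty_t$. The next theorem shows that limited translation remains necessary under independence.

**Theorem 4.1.** *Let $d$ be $\varepsilon$-safe on $\mathcal I_T$.*

*(i) If the outcomes are i.i.d. with support in $[l,u]$, then $-c(u-A)\le\mathbb Ed-A\le c(A-l)$.*

*(ii) If $d$ is symmetric, then $|d(y)-\bar y|\le(2e)^Tc\,R(y)$ for all $y$. Consequently $\Gamma_T^{\mathcal I}(\varepsilon,\Pi)\le C_T\,\varepsilon$ for every $\Pi$, where $C_T$ depends only on $T$.*

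*(iii) If $T=2$ and $d$ is symmetric, then (4) holds. Hence $\Gamma_2^{\mathcal I}=\Gamma_2^{\mathcal U}$.*

For $\Pi^{\rm nor}$, evaluating (5) in polar coordinates gives

$$\Gamma^{\mathcal I}_2=\frac12-\frac1\pi\left\{(1+k^2)\operatorname{arccot}k-k\right\},\qquad k=\sqrt2\,c .$$

Table 1 compares this with the Efron–Morris rule $\bar Y-\operatorname{clip}(\bar Y/2;\sqrt{\varepsilon/T})$. That rule has maximum relative risk $1+\varepsilon$ when errors are known to be standard normal.

**Table 1.** Gains in $\Pi^{\rm nor}$. The unrestricted Bayes gain is $0.5$.

| $\varepsilon$ | 0.1 | 0.5 | 1 |
|---|---|---|---|
| Distribution-free frontier, $T=2$ | 0.042 | 0.159 | 0.241 |
| Efron–Morris, known normal errors | 0.269 | 0.425 | 0.472 |

### 4.2 The Order of the Frontier

To benefit from a longer panel, one needs a scale estimate that no single observation can dominate. For $K\ge1$, define

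$$s_K(y)=\max\left\{\frac1T\sum_tw_ty_t:\ \sum_tw_t=0,\ \ \frac1T\sum_tw_t^2\le1,\ \ \max_t|w_t|\le K\right\}. \tag{6}$$

This is a dual form of Huber's (1964) joint location and scale criterion. It is the mean absolute deviation from the median when $K=1$, and the standard deviation with divisor $T$ when $K=\sqrt T$.

**Lemma 4.1.** *For every nondecreasing $\varphi$ and every $\kappa\ge0$, the rule*

$$d(y)=\bar y-\operatorname{clip}\left(\varphi(\bar y);\ \kappa\,s_K(y)/\sqrt T\right) \tag{7}$$

*is $(\kappa^2+2\kappa K/\sqrt T)$-safe on $\mathcal I_T$.*

The function $\varphi$ may be estimated from the other units. With $K=1$ and linear $\varphi$, rule (7) attains the lower bounds in the next theorem.

**Theorem 4.2.** *There are universal constants $c_0,C_0>0$ such that, for all $T\ge3$ and $0<\varepsilon\le1$,*

$$c_0\min\{\sqrt\varepsilon,\varepsilon\sqrt T\}\le\Gamma^{\mathcal I}_T(\varepsilon,\Pi^{\rm bin})\le C_0\min\{\sqrt\varepsilon,\varepsilon\sqrt T\},$$

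$$c_0\min\{\sqrt\varepsilon,\varepsilon\sqrt T\}\le\Gamma^{\mathcal I}_T(\varepsilon,\Pi^{\rm nor})\le C_0\min\left\{\sqrt\varepsilon,\ \varepsilon\sqrt{T\log(T/\varepsilon)}\right\}.$$

Thus the square-root gain familiar from normal theory requires about $1/\varepsilon$ periods.

### 4.3 Long Panels

In the *normal experiment*, one observes $X=a+\sigma Z$ with $Z\sim\mathcal N(0,1)$ and $\sigma>0$ known. The estimator $X+h(X)$ has excess risk

$$D(h,a,\sigma)=\mathbb E\{\sigma Z+h(a+\sigma Z)\}^2-\sigma^2 .$$

Call $h$ *$(\varepsilon,\sigma)$-safe* if $D(h,a,\sigma)\le\varepsilon\sigma^2$ for all $a$. Call it *smooth* if it is bounded and has three bounded continuous derivatives.

**Theorem 4.3 (Transfer).** *For $j=1,\dots,J$, let $h_j$ be smooth and $(\varepsilon,\sigma_j)$-safe. Let $\pi_j\ge0$ be Lipschitz functions with $\sum_j\pi_j\le1$ and $\pi_j=0$ on $[0,\sigma_j]$. There is a constant $C$, depending only on these objects and $\varepsilon$, such that for all $T\ge2$ and $1\le K\le\sqrt T$ the rule*

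$$d(y)=\bar y+\frac1{\sqrt T}\sum_j\pi_j(s_K(y))\,h_j(\sqrt T\,\bar y) \tag{8}$$

*is $(\varepsilon+CK/\sqrt T)$-safe on $\mathcal I_T$.*

The bound is uniform over all effects, variances and error distributions. No moment beyond the second is needed.

**Remark 3 (Proof strategy).** We first show that a normal risk bound survives the addition of any independent noise. We then show that $\sqrt T(\bar Y-A)$ is close to a normal variable with standard deviation $\mathbb Es_K$, plus independent noise. The second step fails for the usual standard deviation, which can be driven by rare large errors.

To state the limit of the frontier, we keep the signal-to-noise ratio fixed as $T$ grows. Let $(a,F)$ be random, where $F$ is a mean-zero error distribution with variance $\sigma^2>0$ and $\mathbb E\sigma^2<\infty$. Let $\Pi_T$ be the population with $A=a/\sqrt T$ and errors i.i.d. from $F$. Write $G_\sigma$ for the law of $a$ given $\sigma$. The Hodges–Lehmann frontier is

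$$\Gamma^{\rm HL}(\varepsilon)=\frac{\mathbb E\,\gamma(\sigma,G_\sigma)}{\bar\sigma^2},\qquad \gamma(\sigma,G)=\sup_{h\ (\varepsilon,\sigma)\text{-safe}}\ -\int D(h,a,\sigma)\,dG(a).$$

It is the best gain of an oracle who has normal data, knows every unit's variance and the population, and gives the guarantee only under normality.

**Theorem 4.4.** *For every such population and every $\varepsilon>0$,*

$$\liminf_{T\to\infty}\Gamma^{\mathcal I}_T(\varepsilon,\Pi_T)\ge\Gamma^{\rm HL}(\varepsilon).$$

*The right-hand side is approached by rules of the form (8). If the errors in the population are normal, then $\Gamma_T^{\mathcal I}(\varepsilon,\Pi_T)\le\Gamma^{\rm HL}(\varepsilon)$ for every $T$, so the frontier converges to $\Gamma^{\rm HL}(\varepsilon)$.*

## 5 Feasible Procedures

Theorem 3.1(iii) gives feasible procedures for uncorrelated errors. For independent errors, we use the cross-section only to choose among safe rules.

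Take $\varepsilon$-safe rules $d_1,\dots,d_J$ and risk estimates $\ell_1,\dots,\ell_J$, which are functions of one unit's history with $|\ell_j|\le H$ for some function $H$. Split the units into two folds by independent fair coins. Apply to each unit the rule that minimizes the sum of $\ell_j$ over the other fold, breaking ties by the smallest index.

**Lemma 5.1.** *This procedure is $\varepsilon$-safe. If $\mathbb E\ell_j(Y_i)=\Delta(d_j,P_i)$ for all $i,j$, then for every $M>0$ its average excess risk is at most*

$$\min_j\frac1N\sum_i\Delta(d_j,P_i)+6M\sqrt{\frac{2\log(2J)}N}+\frac6N\sum_i\mathbb E\left[H(Y_i)\mathbb 1\{H(Y_i)>M\}\right]. \tag{9}$$

The laws $P_1,\dots,P_N$ are arbitrary here, so exchangeability of units is not needed. Safety holds even if the risk estimates are misspecified.

Fix a probability measure $\nu$ on $\mathbb R$ that dominates Lebesgue measure. For example, $\nu$ may also give positive mass to every rational number.

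**Theorem 5.1.** *Fix $T$ and $\varepsilon$. The following procedures exist, do not depend on $\Pi$, and are $\varepsilon$-safe on $\mathcal I_T$ for every $N$.*

*(i) For $T\ge2$, a procedure whose gain converges to $\Gamma_T^{\mathcal I}(\varepsilon,\Pi)$ as $N\to\infty$, for every population with normal errors and $\int\sigma^4d\Pi<\infty$.*

*(ii) For $T\ge3$, a procedure with*

$$\liminf_{N\to\infty}\ \text{gain}\ \ge\ \left(1-\frac1T\right)\Gamma^{\mathcal I}_{T-1}(\varepsilon,\Pi)$$

*for every population whose outcome distributions are dominated by $\nu$.*

*If the error distributions in $\Pi_T$ have densities, the procedure in (ii) satisfies $\liminf_T\liminf_N\text{gain}\ge\Gamma^{\rm HL}(\varepsilon)$.*

By Lemma 2.1, no safe procedure improves on (i). Part (ii) allows unknown unit-specific error distributions at the cost of one period. It uses a held-out observation to estimate risk, as in Krutchkoff (1967) and Ignatiadis et al. (2023).

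## 6 Conclusion

Individuals can be protected from shrinkage without distributional assumptions, at a price that depends on the panel. With uncorrelated errors, or with two periods, the aggregate gain cannot exceed the harm that is permitted. With independent errors and a long panel, the guarantee costs no more than it does under normality with known variances.

Some questions remain open. We have no closed form for the independent-error frontier at finite $T\ge3$, and a logarithmic gap remains in the normal case of Theorem 4.2. We do not know whether the period lost in Theorem 5.1(ii) can be recovered. That theorem also uses a dense list of safe rules whose existence follows from separability, so it gives neither an efficient algorithm nor a rate. Lemma 5.1 applies equally to explicit lists of rules such as (7).

## Appendix: Proofs

Write $\mathbf 1=(1,\dots,1)$, and let $\phi_\eta$ be the $\mathcal N(0,\eta^2)$ density. Constants $C$ may change from line to line.

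### A.1 Proofs for Sections 2 and 3

**Proof of Lemma 2.1.** Fix $i$. Let $d_i(y)$ be the average of $\delta_i$, at $Y_i=y$, over the randomization and over the other units drawn from $\Pi$. Set $d_i(y)=\bar y$ where this integral does not converge. By safety, such $y$ form a null set under every law in the class. Jensen's inequality shows that $d_i$ is $\varepsilon$-safe and that its gain is at least that of $\delta_i$. Average over $i$. ∎

**Proof of Theorem 3.1.** (i) On $\mathcal U_T$ we have $\mathbb E\,\mathrm{se}^2=\sigma^2/T$. Under (4), Minkowski's inequality gives $\|d-A\|_2\le(1+c)\sigma/\sqrt T$, which is safety.

Conversely, let $d$ be symmetric and safe. Then $g=0$ at constant histories. Fix a nonconstant $y$ and $p\in(0,1)$. Choose $z$ with $(1-p)(\bar y-z)^2=\mathrm{se}(y)^2$ and $(\bar y-z)g(y)\ge0$. Let $Y$ be a uniformly random permutation of $y$ with probability $p$, and $z\mathbf 1$ otherwise.

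Then $\operatorname{Var}\bar Y=p\,\mathrm{se}(y)^2$. The residual $Y-\bar Y\mathbf 1$ is uncorrelated with $\bar Y$ and has covariance $pT\,\mathrm{se}(y)^2(I-\mathbf 1\mathbf 1'/T)$. So this law belongs to $\mathcal U_T$, with $\sigma^2=pT\,\mathrm{se}(y)^2$. Since $\bar y-A=(1-p)(\bar y-z)$, equation (2) gives

$$2\sqrt{1-p}\ \mathrm{se}(y)\,|g(y)|+g(y)^2\le\varepsilon\,\mathrm{se}(y)^2 .$$

Letting $p\to0$ yields (4).

(ii) Under $\Pi$, $\mathbb E(d-A)^2=\mathbb E(d-m)^2+\mathbb E(m-A)^2$. Minimizing pointwise subject to (4) gives the rule and the formula. Also, (4) implies $\|d-A\|_2\ge(1-c)_+\,\sigma/\sqrt T$, so the gain is at most $2c\le\varepsilon$.

(iii) Safety follows from Minkowski's inequality as in (i). Let $q$ and $\hat q$ be the projections of $m$ and $\hat m$ on the band. The projection inequality is $(\hat q-\hat m)^2\le(q-\hat m)^2-(\hat q-q)^2$. It implies

$$(\hat q-m)^2-(q-m)^2\le-(\hat q-q)^2+2(\hat q-q)(\hat m-m)\le(\hat m-m)^2 .$$

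As units are independent, $m(Y_i)$ is the posterior mean given the entire panel. Taking expectations gives the claim. ∎

### A.2 Proofs for Sections 4.1 and 4.2

**Proof of Theorem 4.1.** (i) We use the information inequality, in the manner of Hodges and Lehmann (1951). The claim is immediate for a degenerate outcome distribution $F$. Otherwise let $dF_\eta(y)\propto e^{\eta y}dF(y)$, with mean $A_\eta$, variance $\sigma_\eta^2$ and bias $b_\eta=\mathbb E_\eta d-A_\eta$. The support is bounded and $d$ is square integrable, so we may differentiate under the integral. This gives $dA_\eta/d\eta=\sigma_\eta^2$ and

$$\frac{d}{d\eta}\mathbb E_\eta d=T\operatorname{Cov}_\eta(\bar Y,d)\le(1+c)\sigma_\eta^2,$$

by Cauchy–Schwarz and safety. Hence $b_\eta-cA_\eta$ is nonincreasing. As $\eta\to\pm\infty$, $A_\eta$ tends to the endpoints of the support and $\sigma_\eta\to0$. Safety then forces $b_\eta\to0$. Comparing $\eta=0$ with these limits proves (i).

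(ii) For nonempty $S\subset\{1,\dots,T\}$, let $b_S$ be the bias under i.i.d. sampling from the empirical distribution of $(y_t)_{t\in S}$. By (i), $|b_S|\le cR(y)$. Moreover, $|S|^Tb_S$ is the sum of $g(y_{t_1},\dots,y_{t_T})$ over $S^T$. Inclusion–exclusion and symmetry give

$$T!\,g(y)=\sum_S(-1)^{T-|S|}|S|^Tb_S .$$

The bound on $g$ follows from $T^T/T!\le e^T$. The bound on the frontier follows from (2), Cauchy–Schwarz and $\mathbb ER^2\le4T\sigma^2$.

(iii) Let $y_1<y_2$. Put mass $p$ on $y_2$ and $1-p$ on $y_1$. The bias is $2p(1-p)g(y_1,y_2)$. By (i), it lies between $-c(1-p)(y_2-y_1)$ and $cp(y_2-y_1)$. Letting $p\to1$ and $p\to0$ gives $|g|\le c(y_2-y_1)/2=c\,\mathrm{se}$. ∎

**Lemma A.1.** *Changing one coordinate by $u$ changes $s_K$ by at most $K|u|/T$. For $P\in\mathcal I_T$, we have $\mathbb Es_K^2\le\sigma^2$ and $\operatorname{Var}s_K\le K^2\sigma^2/T$. If $0<\sigma_0\le\mathbb Es_K$, then*

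$$\frac1T\sum_t\mathbb E\min\{U_t^2,\,2K\sigma_0|U_t|\}\ge\sigma_0^2. \tag{A.1}$$

**Proof.** The first claim follows from (6), as does $s_K^2\le T^{-1}\sum_tU_t^2$. The variance bound then follows from the Efron–Stein inequality.

Let $\tau=\mathbb Es_K$. For $|w|\le K$,

$$wu\le\frac{\tau w^2}2+\frac{\min\{u^2,2K\tau|u|\}}{2\tau}.$$

Insert this in (6), where $y_t$ may be replaced by $U_t$, and take expectations. This proves (A.1) with $\tau$ in place of $\sigma_0$. Replacing $\tau$ by $\sigma_0\le\tau$ multiplies the left side by at least $\sigma_0/\tau$, which completes the proof. ∎

**Proof of Lemma 4.1.** The function $\operatorname{clip}(x;\ell)$ is nondecreasing in $x$ and 1-Lipschitz in $\ell$. So raising $y_t$ by $u>0$ raises $g$ by at most $\kappa Ku/T^{3/2}$. Let $g'$ be the value of $g$ when $U_t$ is replaced by an independent copy $U_t'$. Then

$$\mathbb E[U_tg]=\tfrac12\,\mathbb E[(U_t-U_t')(g-g')]\le\kappa K\sigma^2/T^{3/2}.$$

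Also $\mathbb Eg^2\le\kappa^2\sigma^2/T$. Substitute both bounds in (2). ∎

**Proof of Theorem 4.2.** In both populations, $\bar Y-m=m-\mu$ and $T\operatorname{Var}A=\bar\sigma^2$, with $3/16\le\bar\sigma^2\le1$.

*Upper bounds.* For a safe rule, let $b(A)=\mathbb E[g\mid A]$ and $V=T\,\mathbb Eg^2$. Conditioning on $Y$ and then on $A$,

$$\mathbb E[(\bar Y-A)g]=\mathbb E[(m-\mu)g]=\mathbb E[(A-\mu)b(A)].$$

By (2) and Cauchy–Schwarz,

$$\bar\sigma^2\cdot\text{gain}\le2\bar\sigma\sqrt T\,\|b(A)\|_2-V. \tag{A.2}$$

In both families, $T\operatorname{Cov}(\bar Y,g\mid A)=\sigma^2b'(A)$. Safety therefore implies

$$2\sigma^2b'+Tb^2\le\varepsilon\sigma^2 .$$

In the Bernoulli case, $b$ is a polynomial vanishing at $0$ and $1$, so $b'=0$ at a maximizer of $|b|$. In the normal case, $b$ is bounded and continuously differentiable on $\mathbb R$, so there is a sequence along which $|b|\to\sup|b|$ and $b'\to0$. In either case $T\sup b^2\le\varepsilon$, and (A.2) bounds the gain by $C\sqrt\varepsilon$.

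In the Bernoulli case, Theorem 4.1(i) also gives $|b|\le c$. So the gain is at most $C\varepsilon\sqrt T$.

In the normal case, consider the event $\{\max_t|U_t|\le L\}$. Conditionally on it, the outcomes are i.i.d. on $[A-L,A+L]$ with mean $A$, so the conditional bias is at most $cL$ in absolute value. The complementary event has probability at most $Te^{-L^2/2}$. Cauchy–Schwarz gives $\|b(A)\|_2\le cL+(e^{-L^2/2}V)^{1/2}$. By (A.2),

$$\text{gain}\le\varepsilon L\sqrt T+2\sqrt{Te^{-L^2/2}V}-V\le\varepsilon L\sqrt T+Te^{-L^2/2}.$$

Take $L^2=2\log(T/\varepsilon)$.

*Lower bounds.* Use (7) with $K=1$, $\varphi(\bar y)=(\bar y-\mu)/2$ and $\kappa=\frac13\min\{\sqrt\varepsilon,\varepsilon\sqrt T\}$. This rule is $\varepsilon$-safe by Lemma 4.1. Let $Q=\sqrt T|\bar Y-\mu|/2$ and $u=\min\{Q,\kappa s_1\}$. Comparing the distances of $\bar Y$ and $d$ from $m$ gives

$$\bar\sigma^2\cdot\text{gain}=\mathbb E[Q^2-(Q-u)^2]\ge\mathbb E[Qu]\ge\kappa\,\mathbb E[Q\min\{Q,s_1\}].$$

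The last expectation is positive for every $T\ge3$. As $T\to\infty$, $Q$ converges in distribution to a nondegenerate half-normal variable, and $s_1$ converges in probability to a positive constant. By Fatou's lemma, the expectation is bounded away from zero uniformly in $T$. ∎

### A.3 Proofs for Section 4.3

For given $h$ and $a$, write $f(w)=2w\,h(a+w)+h(a+w)^2$. Thus $D(h,a,\sigma)=\mathbb Ef(\sigma Z)$.

**Lemma A.2.** *Let $h$ be smooth and $(\varepsilon,\sigma_0)$-safe. If $S$ is independent of $Z$, with mean zero and finite variance, then*

$$\mathbb Ef(\sigma_0Z+S)\le\varepsilon(\sigma_0^2+\mathbb ES^2).$$

*In particular, $h$ is $(\varepsilon,\sigma)$-safe for every $\sigma\ge\sigma_0$.*

**Proof.** Let $b(x)=\mathbb Eh(x+\sigma_0Z)$. The identity of Stein (1981) gives $D(h,x,\sigma_0)=2\sigma_0^2b'(x)+\mathbb Eh(x+\sigma_0Z)^2$. Hence $b'\le\varepsilon/2$ everywhere. Conditioning on $S$,

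$$\mathbb Ef(\sigma_0Z+S)=\mathbb ED(h,a+S,\sigma_0)+2\,\mathbb E\big[S\{b(a+S)-b(a)\}\big]\le\varepsilon\sigma_0^2+\varepsilon\,\mathbb ES^2 .$$

∎

**Lemma A.3.** *Let $h$ be smooth and $(\varepsilon,\sigma_0)$-safe, and let $d=\bar y+T^{-1/2}h(\sqrt T\bar y)$. If $P\in\mathcal I_T$ and $\mathbb Es_K\ge\sigma_0$, then*

$$\Delta(d,P)\le(\varepsilon+CK/\sqrt T)\,\sigma^2,$$

*where $C$ depends only on $h$, $\sigma_0$ and $\varepsilon$.*

**Proof.** By Lemma A.1, $\sigma\ge\sigma_0$. If $\sigma\ge\|h\|_\infty/c$, Minkowski's inequality gives $\Delta\le\varepsilon\sigma^2$. We may therefore assume $\sigma_0\le\sigma\le\|h\|_\infty/c$ and absorb powers of $\sigma$ into constants. With $a=\sqrt TA$ and $\xi_t=U_t/\sqrt T$, we have $\Delta(d,P)=\mathbb Ef(\sum_t\xi_t)$.

*Extracting a normal component.* Independently across $t$, draw $B_t\in\{0,1\}$ with

$$\Pr(B_t=1\mid U_t)=\min\{1,\,2K\sigma_0/|U_t|\},$$

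and draw independent standard normal variables $Z_t$. Define

$$\zeta_t=(1-B_t)\xi_t,\qquad \mu_t=\mathbb E[B_t\xi_t],\qquad v_t=\mathbb E[B_t\xi_t^2]+\mu_t^2,\qquad \omega_t=\mu_t+\sqrt{v_t}\,Z_t .$$

Since $\mathbb E\zeta_t=-\mu_t$, the variable $\tilde\xi_t=\zeta_t+\omega_t$ has the same mean and variance as $\xi_t$. By (A.1), $\sum_tv_t\ge\sigma_0^2$. Hence $\sum_t\tilde\xi_t$ has the law of $\sigma_0Z+S$, where $S$ is independent of $Z$ with mean zero and variance $\sigma^2-\sigma_0^2$. Lemma A.2 gives

$$\mathbb Ef\Big(\sum_t\tilde\xi_t\Big)\le\varepsilon\sigma^2 .$$

*Replacement.* Following Lindeberg, replace $\xi_t$ by $\tilde\xi_t$ one period at a time. At step $t$, let $x$ be the sum of the other terms. It is independent of $(\xi_t,B_t,Z_t)$, and $\mathbb Ex^2\le\sigma^2$. Put

$$r(u)=f(x+u)-f(x)-uf'(x)-\tfrac12u^2f''(x).$$

The first three derivatives of $f$ are bounded by $C(1+|w|)$, uniformly in $a$. Use Taylor's theorem for $|u|\le1$, and bound the terms of $r'(u)=f'(x+u)-f'(x)-uf''(x)$ separately for $|u|>1$. This gives, for all $u$,

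$$|r'(u)|\le C(1+|x|)u^2,\qquad |r(u)|\le C(1+|x|)|u|^3 .$$

The variables $r(\xi_t)$ and $r(\tilde\xi_t)$ are integrable, because $f$ grows at most linearly. The first two moments match, and $r(\xi_t)=r(B_t\xi_t)+r(\zeta_t)$. Therefore

$$\begin{aligned}
|\mathbb Ef(x+\xi_t)-\mathbb Ef(x+\tilde\xi_t)|
&\le\mathbb E|r(B_t\xi_t)|+\mathbb E|r(\zeta_t+\omega_t)-r(\zeta_t)|\\
&\le C\left\{\mathbb E[B_t|\xi_t|^3]+\mathbb E|\omega_t|\,\mathbb E\zeta_t^2+\mathbb E|\omega_t|^3\right\}.
\end{aligned}$$

The first term in braces is at most $2K\sigma_0\sigma^2/T^{3/2}$. The other two are at most $C/T^{3/2}$, since $\mu_t^2$, $v_t$ and $\mathbb E\zeta_t^2$ are at most $2\sigma^2/T$. Summing over $t$ proves the lemma. ∎

**Proof of Theorem 4.3.** Fix $P\in\mathcal I_T$ and let $\tau=\mathbb Es_K$. Let $d^\tau$ be rule (8) with $s_K(y)$ replaced by $\tau$. It is a convex combination of $\bar y$ and rules covered by Lemma A.3, because $\pi_j(\tau)>0$ implies $\sigma_j<\tau$. So $\Delta(d^\tau,P)\le(\varepsilon+CK/\sqrt T)\sigma^2$.

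The $h_j$ are bounded and the $\pi_j$ are Lipschitz. Lemma A.1 thus gives

$$\sqrt T\,\|d-d^\tau\|_2\le C\sqrt{\operatorname{Var}s_K}\le CK\sigma/\sqrt T .$$

Minkowski's inequality and $K\le\sqrt T$ complete the proof. ∎

**Lemma A.4.** *There is a sequence of smooth functions $h_j$, each $(\varepsilon_j,\sigma_j)$-safe with $0<\varepsilon_j<\varepsilon$, such that for all $\sigma>0$ and all $G$,*

$$\gamma(\sigma,G)=\sup_{j:\,\sigma_j<\sigma}\ -\int D(h_j,a,\sigma)\,dG(a).$$

**Proof.** Fix rationals $\varepsilon'\in(0,\varepsilon)$ and $\sigma_0>0$, and an integer $L$. Consider the smooth $(\varepsilon',\sigma_0)$-safe functions that are bounded by $L$, together with their three derivatives. Choose a countable subset that is dense for locally uniform convergence. Enumerate the union of these subsets over $(\varepsilon',\sigma_0,L)$. The inequality "$\ge$" follows from Lemma A.2.

For the converse, let $h$ be any $(\varepsilon,\sigma)$-safe function. Then $\sup_a\mathbb Eh(a+\sigma Z)^2<\infty$, and hence $\sup_a\int_a^{a+1}h^2<\infty$. It follows that $h_\eta=h*\phi_\eta$ is smooth. It also follows that $D(h_\eta,a,\sigma)\to D(h,a,\sigma)$ as $\eta\to0$, boundedly in $a$.

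Let $\sigma_\eta^2=\sigma^2-\eta^2$. By Jensen's inequality,

$$\mathbb E\{\sigma_\eta Z+h_\eta(a+\sigma_\eta Z)\}^2\le\mathbb E\{\sigma Z+h(a+\sigma Z)\}^2\le(1+\varepsilon)\sigma^2 .$$

So $h_\eta$ is $(\varepsilon+o(1),\sigma_\eta)$-safe. Fix $\rho\in(0,1)$. By convexity and Lemma A.2, for small $\eta$ the function $\rho h_\eta$ is $(\varepsilon',\sigma_0)$-safe for some rationals $\varepsilon'<\varepsilon$ and $\sigma_0<\sigma$. It is thus a bounded pointwise limit of members of the sequence with $\sigma_j<\sigma$. Let $\eta\to0$ and then $\rho\to1$. ∎

**Proof of Theorem 4.4.** *Choosing the rule.* Let

$$\gamma_j(\sigma)=-\mathbb 1\{\sigma>\sigma_j\}\int D(h_j,a,\sigma)\,dG_\sigma(a).$$

Then $|\gamma_j|\le(1+\varepsilon)\sigma^2$, and $\sup_j\gamma_j(\sigma)=\gamma(\sigma,G_\sigma)$ by Lemma A.4. Fix $\eta>0$. By monotone convergence and inner regularity, there are finitely many disjoint compact sets $E_j\subset(\sigma_j,\infty)$ with

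$$\sum_j\mathbb E[\mathbb 1\{\sigma\in E_j\}\gamma_j(\sigma)]>\bar\sigma^2\Gamma^{\rm HL}-\eta .$$

Put $\pi_j(s)=(1-\operatorname{dist}(s,E_j)/\rho)_+$. For small $\rho$, the $\pi_j$ have disjoint supports in $(\sigma_j,\infty)$, and the displayed inequality holds with $\pi_j(\sigma)$ in place of the indicator.

Let $d_T$ be rule (8) with $K=T^{1/4}$. Since the largest of the finitely many $\varepsilon_j$ is below $\varepsilon$, Theorem 4.3 shows that $d_T$ is $\varepsilon$-safe for all large $T$.

*Its limiting gain.* Fix $(a,F)$. We first show that $s_K\to\sigma$ in probability. It is at most the sample standard deviation, which tends to $\sigma$. For a lower bound, let $\psi(u)=\operatorname{clip}(u;M)$ with $M$ large, and take $w_t$ in (6) to be $\psi(U_t)$ standardized within the sample. This choice is feasible with probability tending to one. Its objective converges to $\operatorname{Cov}(\psi(U),U)/\operatorname{sd}(\psi(U))$, which tends to $\sigma$ as $M\to\infty$.

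The variable $\sqrt T(\bar Y-A)$ converges in distribution to $\sigma Z$ and is uniformly integrable. The $h_j$ and $\pi_j$ are bounded and continuous. So (2) gives

$$\Delta(d_T,P)\to D\Big(\sum_j\pi_j(\sigma)h_j,\,a,\,\sigma\Big)\le\sum_j\pi_j(\sigma)D(h_j,a,\sigma).$$

For large $T$ we have $|\Delta|\le(1+\varepsilon)\sigma^2$. By dominated convergence, the limiting gain is at least $\Gamma^{\rm HL}-\eta/\bar\sigma^2$. This argument uses only $\sqrt TA\to a$.

*Normal errors.* Let $d$ be safe and fix $\sigma$. By sufficiency, $h(x)=\sqrt T\,\mathbb E_\sigma[d\mid\sqrt T\bar Y=x]-x$ does not depend on $A$. By Jensen's inequality, $D(h,a,\sigma)\le\Delta(d,P)\le\varepsilon\sigma^2$ for all $a$. Hence $-\int\Delta(d,P)\,dG_\sigma\le\gamma(\sigma,G_\sigma)$. Integrate over $\sigma$. ∎

### A.4 Proofs for Section 5

**Proof of Lemma 5.1.** The rule applied to unit $i$ is chosen independently of $Y_i$, which gives safety.

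Let $\Delta_j=N^{-1}\sum_i\Delta(d_j,P_i)$. For fold $k\in\{0,1\}$, let $L_j^k$ be $2/N$ times the sum of $\ell_j(Y_i)$ over that fold. Let $\Delta_j^k$ be the conditional mean of $L_j^k$ given the coins. If $\hat\jmath$ minimizes $L_j^{1-k}$, then

$$\Delta^k_{\hat\jmath}\le\min_j\Delta_j+2\max_j|L_j^{1-k}-\Delta_j|+\max_j|\Delta_j^k-\Delta_j| .$$

The average excess risk is the mean over $k$ of $\mathbb E\Delta^k_{\hat\jmath}$. By Jensen's inequality, it is at most $\min_j\Delta_j+3\,\mathbb E\max_j|L_j^0-\Delta_j|$.

Split each summand according to whether $H(Y_i)\le M$. By Hoeffding's lemma and the sub-Gaussian maximal inequality, the bounded part contributes at most $2M\sqrt{2\log(2J)/N}$ to the last expectation. The remainder contributes at most $2N^{-1}\sum_i\mathbb E[H(Y_i)\mathbb 1\{H(Y_i)>M\}]$. ∎

**Proof of Theorem 5.1.** Borel functions on $\mathbb R^n$ form a separable space under convergence in $\nu^n$-measure. So there is a sequence of symmetric rules $\bar y+g_j$, each $\varepsilon$-safe on $\mathcal I_n$, that is dense among all such rules. Theorem 4.1(ii) gives the common bound $|g_j|\le CR$. By (2) and dominated convergence, the supremum of the gains of this sequence equals $\Gamma_n^{\mathcal I}(\varepsilon,\Pi)$ for every population dominated by $\nu$. Units with $\sigma=0$ may be ignored, since they contribute zero. We apply Lemma 5.1 with $J=N$ and integrate (9) over units drawn from $\Pi$.

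(i) Take $n=T$ and $\eta=1/\log(N+2)$. Define

$$\tilde g_j(y)=\int g_j(y+u\mathbf 1)\phi_\eta(u)\,du,\qquad k_j(y)=-\int g_j(y+u\mathbf 1)\phi_\eta'(u)\,du .$$

The class $\mathcal I_T$ is invariant under shifts, so $d_j=\bar y+\tilde g_j$ is safe by convexity. Under normal errors, the excess risk of $\bar y+g_j$ is continuous in $A$ and bounded by $(1+\varepsilon)\sigma^2$. Convexity then shows that, for fixed $j$, the lower limit of the gain of $d_j$ as $\eta\to0$ is at least the gain of $\bar y+g_j$.

Let $e=Y-\bar Y\mathbf 1$. Under normality, $e$ is independent of $\bar Y$ and spherical in $T-1$ dimensions. The function $k_j$ is the derivative of $\tilde g_j$ along $\mathbf 1$, so Stein's identity gives $\Delta(d_j,P)=T\,\mathbb E\tilde g_j^2+2\sigma^2\mathbb Ek_j$. Polar coordinates for $e$ and Fubini's theorem give

$$\sigma^2\,\mathbb Ek_j(Y)=\mathbb E\left[\|e\|^2\int_0^1u^{T-2}k_j(\bar Y\mathbf 1+ue)\,du\right].$$

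Hence

$$\ell_j=T\tilde g_j^2+2\|e\|^2\int_0^1u^{T-2}k_j(\bar Y\mathbf 1+ue)\,du$$

is unbiased for $\Delta(d_j,P)$, with $|\ell_j|\le H=C(1+R^3)/\eta$. Take $M=N^{1/3}$. Since $\mathbb ER^4<\infty$, we have $\mathbb E[H\mathbb 1\{H>M\}]\le M^{-1/3}\,\mathbb EH^{4/3}\to0$. Both remainders in (9) vanish, and Lemma 2.1 gives the matching upper bound.

(ii) Take $n=T-1$ and $\alpha=1-1/T$. Let $Y_{-t}$ be the history without period $t$, and let $P_{-t}$ be its law. Define

$$\bar g_j=\frac1T\sum_tg_j(Y_{-t}),\qquad d_j=\bar Y+\alpha\bar g_j .$$

Independence gives

$$\mathbb E[(\bar Y-A)g_j(Y_{-t})]=\alpha\,\mathbb E[(\bar Y_{-t}-A)g_j(Y_{-t})]=\alpha\,\mathbb E[(\bar Y_{-t}-Y_t)g_j(Y_{-t})].$$

The first equality, (2) and Jensen's inequality imply

$$\Delta(d_j,P)\le\frac\alpha T\sum_t\Delta(\bar y+g_j,P_{-t}),$$

where the terms on the right refer to $T-1$ periods. So $d_j$ is $\varepsilon$-safe, and its gain is at least $\alpha$ times that of $\bar y+g_j$. The second equality shows that

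$$\ell_j=T\alpha^2\bar g_j^2+2\alpha^2\sum_t(\bar Y_{-t}-Y_t)\,g_j(Y_{-t})$$

is unbiased for $\Delta(d_j,P)$ on all of $\mathcal I_T$. It satisfies $|\ell_j|\le CR^2$, which is integrable. With $M=N^{1/4}$, both remainders in (9) vanish, proving (ii).

The final claim follows from (ii) and the proof of Theorem 4.4 applied with $T-1$ periods, since $\sqrt{T-1}\,A\to a$. ∎
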